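# Optimal semi-quantum matrix processing at every circuit depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to universal constants, the cost of estimating amplitudes and expectation values of a matrix function $f(A)$ with a hybrid quantum-classical algorithm. Suppose each circuit may query a block-encoding of $A$ at most $k$ times and the total budget is $Q$ queries. For continuous $f$, the optimal error is the sum of two terms: the error of the best polynomial approximation of degree $\Theta(k)$, and the operator modulus of continuity of $f$ at scale $1/\sqrt{kQ}$. The optimal algorithm tunes one phase of a quantum walk until an exactly prepared state becomes stationary. It improves on both randomized Chebyshev sampling and signal processing followed by amplitude estimation, and weak global depolarizing noise does not limit its precision. We obtain tight complexities for monomials, exponentials, inverses, the sign function and the absolute value. The last requires $\Theta(\epsilon^{-1}\log\log\epsilon^{-1})$ queries at precision $\epsilon$.

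## I. Introduction

Many quantum algorithms for linear algebra end by estimating a number such as $\langle\phi|f(A)|\psi\rangle$. Quantum signal processing (QSP) and singular-value transformation [2,3] give a general recipe: approximate $f$ by a polynomial $g$ of degree $d$, implement $g(A)$ with $O(d)$ oracle queries, and measure. On early fault-tolerant hardware, two costs matter. One is the number $k$ of queries that fit in a single circuit, and the other is the total number $Q$ over all circuits.

Tosta, de Lima Silva, Camilo and Aolita [1] showed that it pays to sample the terms of the Chebyshev expansion $g=\sum_j a_j\mathcal T_j$. Their algorithm reaches precision $\epsilon$ with circuits of at most $d$ queries and an expected total of

$$Q=O\big(\|\mathbf a\|_1^2\,\mathbb E[j]/\epsilon^2\big),\qquad \mathbb E[j]=\sum_j j|a_j|/\|\mathbf a\|_1 . \tag{1}$$

The mean degree $\mathbb E[j]$ can be far below $d$.

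Several advances have followed. Stochastic QSP saves up to a factor of two in degree [4]. Amplitude estimation is now optimal at every depth [5,6], and combining it with QSP gives

$$Q=O\big(d\|g\|/\epsilon+d^2\|g\|^2/(k\epsilon^2)\big). \tag{2}$$

Neither of Eqs. (1) and (2) dominates the other. For entropy-type functionals the product of degree and inverse precision can be avoided [7,8], although it is necessary for a single Chebyshev polynomial [8]. General lower bounds come from the approximate degree [9] and from the cost of distinguishing nearby oracles [6]. To our knowledge, no matching bounds for general $f$ were known, even without a depth limit.

Here we give such bounds. Our algorithm uses

$$Q=O\big(L/\epsilon+L^2/(k\epsilon^2)\big) \tag{3}$$

queries for any $k\ge 8d$, where $L$ is an operator Lipschitz constant of $g$. This constant is at most $d\|g\|$, so Eq. (2) is the worst case of Eq. (3). It is also at most $\|\mathbf a\|_1\mathbb E[j]$. Hence, at high precision and the same order of maximal depth, Eq. (1) is reduced by a further factor $\Omega(d/\mathbb E[j])$. We then prove that, for continuous $f$ and a suitable $g$, no adaptive algorithm does better. We also show that no number of repetitions makes up for circuits shallower than half the approximate degree.

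The construction draws on three existing ideas.

- Operator Lipschitz functions are characterized by a factorization of their divided differences [10]. Maciel et al. [12] recently used these constants to bound the sensitivity of QSP to input errors.
- Such factorizations can be turned into *transducers*, which are circuits that act with the help of an unconsumed vector called a catalyst [13]. Transducers have been related to QSP [14] and built for Cayley transforms of Hamiltonians [15].
- A Cayley transform followed by a reflection can be used to estimate a mean, as shown by Kothari and O'Donnell [16].

Our new step is to choose a catalyst that is itself a low-degree polynomial in the oracle. It can then be prepared exactly, whereas the standard implementation of a transducer omits the catalyst and incurs an error. This exactness lets circuits of fixed depth reach arbitrary statistical precision.

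## II. Preliminaries

Let $A$ be Hermitian with $\|A\|\le1$. As in Ref. [1], it is given by a qubitized block-encoding $U_A$ [2]. For each eigenpair $(\lambda,|\lambda\rangle)$, this unitary is a rotation by $\arccos\lambda$ in a plane containing $|0\rangle_a|\lambda\rangle$. A *query* is a controlled call to $U_A$ or $U_A^\dagger$.

For a continuous $f:[-1,1]\to\mathbb R$ and any unitary $U$, write $f[U]:=f\big((U+U^\dagger)/2\big)$. Then

$$f[U_A]\,|0\rangle_a|\psi\rangle=|0\rangle_a\,f(A)|\psi\rangle , \tag{4}$$

so we absorb $|0\rangle_a$ into the input states. We denote by $\|f\|$ the maximum of $|f|$, and by $E_d(f)$ the least uniform error of a polynomial approximation of degree at most $d$.

**Definition 1 (Operator modulus of continuity).** Let

$$\omega_f(s):=\sup\big\|f[e^{iB}U]-f[U]\big\|,\qquad L(f):=\sup_{s>0}\omega_f(s)/s .$$

The first supremum is over unitary $U$ and Hermitian $B$ with $\|B\|\le s$, in all finite dimensions.

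The next lemma collects standard facts (see App. A).

**Lemma 2 (Basic properties).** Let $d\ge1$.

1. $\omega_f(ts)\le\lceil t\rceil\,\omega_f(s)$ for $t>0$.
2. If $g=\sum_{j\le d}a_j\mathcal T_j$, then $L(g)\le\min\{\sum_j j|a_j|,\ d\|g\|,\ 2d\,\omega_g(1/d)\}$.
3. There is a polynomial $g$ of degree at most $d$ with $\|g\|\le\|f\|$, $\omega_g\le\omega_f$ and $\|f-g\|\le6\,\omega_f(1/d)$.

## III. Results

We first state the problems and the algorithm. We then establish optimality, study noise, and work out applications.

### A. Problem statement

We study the two tasks of Ref. [1], labelled by $P=1,2$. Each asks for additive error $\epsilon$ with failure probability at most $\delta$.

**Problem 1 (Amplitudes).** Estimate $z^{(1)}=\langle\phi|f(A)|\psi\rangle$, given unitaries that prepare $|\phi\rangle$ and $|\psi\rangle$.

**Problem 2 (Expectation values).** Estimate $z^{(2)}=\mathrm{Tr}[O f(A)\varrho f(A)]$, given a unitary that prepares a purification $|\psi\rangle$ of $\varrho$ and a Hermitian unitary $\hat O$ that block-encodes $O$. In particular, $\|O\|\le1$.

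As in amplitude estimation, these unitaries may be controlled and inverted. Ref. [1] needs less: it uses no inverses and, for Problem 2, only copies of $\varrho$ and measurements of $O$.

A *$(k,Q)$-algorithm* is an adaptive sequence of runs with at most $k$ queries each and at most $Q$ in total. Only classical information passes between runs [6]. We call $k$ the depth and assume $k\le Q$. Taking $k=Q$ removes the depth limit.

### B. Matrix processing by a stationary walk

Let $g$ be a real polynomial of degree at most $d$. Fix bounds $M\ge\|g\|$ and $L\ge L(g)$ with $M\le L\le dM$. By Lemma 2, the last inequality is no restriction. Put $h=g/M$ and $\tau=\lceil L/M\rceil$.

The main building block uses a number of queries set by $\tau$, however large the degree is. It is constructed in App. B.

**Lemma 3 (Transducer with a preparable catalyst).** Let $h$ be a real polynomial of degree at most $d$ with $\|h\|\le1$ and $L(h)\le\tau\in\mathbb N$. There are circuits $\Gamma$ and $T$, making $2d$ and $2\tau$ queries respectively and using an extra register $r$ of dimension $O(d+\tau)$, with the following property. For every unitary oracle $U$ and every vector $x$,

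$$\begin{aligned}\Gamma\,|0\rangle_r x&=\tfrac12\big[\,|0\rangle_r(1-iH)x+\mathcal Cx\,\big],\\ T\,\Gamma\,|0\rangle_r x&=\tfrac12\big[\,|0\rangle_r(1+iH)x+\mathcal Cx\,\big].\end{aligned} \tag{5}$$

Here $H=X\otimes h[U]$, the Pauli matrix $X$ acts on one extra qubit, and the catalyst $\mathcal Cx$ is orthogonal to $|0\rangle_r$.

We follow $T$ by a unitary $R_y$ that depends on a real guess $y$. It undoes the change in Eq. (5) exactly when the guess is correct.

For $P=1$, let $x=\chi=(|0\rangle|\phi\rangle+|1\rangle|\psi\rangle)/\sqrt2$ and define

$$\Phi=\Gamma|0\rangle_r x,\qquad R_y=\frac{2|\chi\rangle\langle\chi|}{1+iy}-1,\qquad \zeta=\mathrm{Re}\langle\phi|h[U]|\psi\rangle .$$

Replacing $\psi$ by $-i\psi$ gives the imaginary part.

For $P=2$, let $\chi=|0\rangle|\psi\rangle$ and $x=\chi+|1\rangle\hat O\,h[U]|\psi\rangle$, and define

$$\Phi=\frac{\Gamma|0\rangle_r x\oplus q(U)\psi}{\sqrt2},\qquad R_y=\frac{2|\chi\rangle\langle\chi|}{1+iy}-|0\rangle\langle0|\otimes1-i|1\rangle\langle1|\otimes\hat O,$$

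$$\zeta=\langle\psi|h[U]\,\hat O\,h[U]|\psi\rangle .$$

Here $q$ is a Laurent polynomial with $|q(u)|^2=1-h[u]^2$ on the unit circle. Its only role is to normalize $\Phi$.

In both cases the walk is $W_y=R_yT$. The factor $R_y$ acts only when $r$ is in the state $|0\rangle_r$, and the summand $q(U)\psi$ is left untouched. By Eq. (4), for $U=U_A$ the number $M^P\zeta$ is the real part of $z^{(P)}$ for the function $g$.

**Lemma 4 (Response of the walk).** The unit vector $\Phi$ can be prepared with at most $4d$ queries. For every integer $m\ge1$,

$$\Big|\frac{2P}{m}\,\mathrm{Im}\langle\Phi|W_y^m|\Phi\rangle-(\zeta-y)\Big|\le m(\zeta-y)^2 . \tag{6}$$

The left side vanishes for $m=1$ and $y=0$.

Equation (6) leads to a Newton-type iteration. Given $k\ge8d$, set $\bar m=\lfloor k/4\tau\rfloor$ and $N=\max\{5,\lceil\log_2(2M^P/\epsilon)\rceil\}$. Start from $y=0$ and, for $n=5,\dots,N$, perform three steps.

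*i) Classical set-up.* Let $m_n=\min\{2^{n-5},\bar m\}$ and $\delta_n=2^{n-N-2}\delta$. If $48\tau2^n\ge d$, put $h_n=h$. Otherwise let $h_n$ be the approximation of $h$ of degree at most $48\tau2^n$ from Lemma 2(3).

*ii) Quantum runs.* Build $\Phi$ and $W_y$ from $h_n$. Run the Hadamard test for $\mathrm{Im}\langle\Phi|W_y^{m_n}|\Phi\rangle$ a number $S_n=\lceil128P^24^nm_n^{-2}\ln(2/\delta_n)\rceil$ of times.

*iii) Update.* Add $2P\bar b/m_n$ to $y$, where $\bar b$ is the mean of the $\pm1$ outcomes.

The output is $M^Py$. Appendix C proves Lemma 4 and the following theorem.

**Theorem 5 (Complexity of the algorithm).** Let $L^{(P)}=M^{P-1}L$, $0<\epsilon\le M^P$, $0<\delta\le1/3$ and $k\ge8d$. The algorithm solves Problem $P$ for $g$ with depth at most $k$ and

$$Q=O\left(\Big[\frac{L^{(P)}}{\epsilon}+\frac{(L^{(P)})^2}{k\,\epsilon^2}\Big]\log\frac1\delta\right) \tag{7}$$

queries. It calls the state-preparation and observable unitaries $O(QM/L)$ times.

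To compare with Ref. [1], suppose $\mathbb E[j]\ge1$ and make the crude choices $M=\|\mathbf a\|_1$, $L=\|\mathbf a\|_1\mathbb E[j]$ and $k=8d$. For both problems, the query count and the number of state preparations of Ref. [1] are then multiplied by

$$O\big(\mathbb E[j]/d+\epsilon/\|\mathbf a\|_1^P\big).$$

The best $M$ and $L$ can give larger savings. The gain comes from making fewer runs that use the available depth, so the average depth per run is not reduced.

The algorithm needs $O(\log d)$ extra qubits. Apart from reflections about the input states, a generic compilation uses $O(d^2)$ gates per query. For Problem 1 with the crude choices above, App. G lowers this to $(d/\mathbb E[j])\,\mathrm{polylog}\,d$.

### C. Optimality for continuous functions

Let $\epsilon_f^{(P)}(k,Q)$ be the infimum of the errors that $(k,Q)$-algorithms can guarantee for Problem $P$, with probability $2/3$, on all inputs in every dimension.

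**Theorem 6 (Optimal error).** There is a universal constant $C$ with the following property. Let $f$ be continuous with $\|f\|=1$ and $\max f-\min f\ge1/2$. For $P=1,2$ and all integers $Q\ge k\ge8$,

$$\max\Big\{E_{2k}(f),\ \tfrac1{40}\,\omega_f\big(\tfrac1{\sqrt{kQ}}\big)\Big\}\ \le\ \epsilon_f^{(P)}(k,Q)\ \le\ C\Big[E_{\lfloor k/8\rfloor}(f)+\omega_f\big(\tfrac1{\sqrt{kQ}}\big)\Big]. \tag{8}$$

The lower bound holds even if the states and the observable are known and $Q$ bounds only the expected number of queries.

The proof is in App. D. For Problem 1 the normalization loses no generality, because a constant added to $f$ can be handled without querying $U_A$.

Let $d_f(\epsilon)$ be the least degree of an $\epsilon$-approximation to $f$, and let $1/\Lambda_f(\epsilon)=\sup\{s:\omega_f(s)\le\epsilon\}$. Theorem 6 says that, up to universal rescalings of $\epsilon$, $k$ and $Q$, precision $\epsilon$ is attainable exactly when

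$$k\gtrsim d_f(\epsilon)\qquad\text{and}\qquad kQ\gtrsim\Lambda_f(\epsilon)^2 .$$

Thus the degree fixes the necessary depth, and the operator modulus fixes the total cost. Without a depth limit, that cost is $\Lambda_f(\epsilon)$.

For Problem 1 the depth threshold is exact: $\epsilon_f^{(1)}(k,Q)\to E_{2k}(f)$ as $Q\to\infty$. Indeed, conjugation by the reflection about $|0\rangle_a$ inverts $U_A$. One query can therefore move the two branches of a Hadamard test in opposite directions, which gives access to every $\mathcal T_j$ with $j\le2k$.

### D. Noise sensitivity

We consider the two error models of Ref. [1]. The proof of the next theorem is in App. E.

**Theorem 7 (Robustness).** In the setting of Theorem 5:

1. Suppose each query is followed by global depolarizing noise of unknown strength $p\le1/(128k)$. Then Theorem 5 holds unchanged.
2. Suppose the oracle is replaced throughout by $e^{iB}U_A$, with $B$ Hermitian. Then the error grows by at most $P\,L^{(P)}\|B\|$.

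Under depolarizing noise, the estimator of Ref. [1] can have a bias of order $p\|\mathbf a\|_1^P\mathbb E[j]$, which repetition does not remove. Here the noise damps the signal in Eq. (6) but does not move its zero. This argument is specific to global depolarization. The second statement is the analogue of the QSP bound of Ref. [12], and it shows that deeper runs do not amplify coherent oracle errors.

### E. End-user applications

Table I covers the four functions studied in Ref. [1], normalized to maximum one, and the absolute value. The derivations are in App. F.

| Function | Degree $d$ | Method of Ref. [1] | This work, $k=8d$ | This work, no depth limit |
|---|---|---|---|---|
| $x^t$ | $\sqrt{t\ell}$ | $\sqrt t/\epsilon^2$ | $\sqrt{t/\ell}/\epsilon^2$ | $\sqrt t/\epsilon$ |
| $e^{-\beta(1+x)}$ | $\sqrt{\beta\ell}$ | $\sqrt\beta/\epsilon^2$ | $\sqrt{\beta/\ell}/\epsilon^2$ | $\sqrt\beta/\epsilon$ |
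| $1/(\kappa x)$ | $\kappa\ell$ | $\kappa\ell^{3/2}/\epsilon^2$ | $\kappa/(\ell\epsilon^2)$ | $\kappa/\epsilon$ |
| $\mathrm{sgn}\,x$ | $\kappa\ell$ | $\kappa\sqrt\ell\,\log(\kappa\ell)/\epsilon^2$ | $\kappa/(\ell\epsilon^2)$ | $\kappa/\epsilon$ |
| $\lvert x\rvert$ | $1/\epsilon$ | $\ell/\epsilon^2$ | $(\log\ell)^2/\epsilon$ | $(\log\ell)/\epsilon$ |

**Table I. Total queries for Problem 1, up to constants.** Here $\ell=\log(1/\epsilon)$, $\epsilon$ is below a small constant, $\delta=1/3$, and $t,\beta\ge\ell$. In the third and fourth rows, the spectrum of $A$ avoids $(-1/\kappa,1/\kappa)$. The third column evaluates Eq. (1). Every entry in the last two columns is optimal at the stated depth.

*Partition functions.* The first two rows are the subroutines of the Markov-chain and imaginary-time algorithms of Ref. [1]. Both gain a factor $\sqrt\ell$ at the same order of maximal depth.

*Linear systems.* After rescaling the third row, an entry $\langle i|A^{-1}|b\rangle$ costs $\Theta\big(\kappa^3/[\epsilon^2\log(\kappa/\epsilon)]\big)$ queries at depth $\Theta(\kappa\log(\kappa/\epsilon))$. The bound stated in Ref. [1] is $O(\kappa^3\epsilon^{-2}\log^{5/2}(\kappa/\epsilon))$.

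*Spectral weights.* The fourth row gives the cost of measuring the weight of a state below a spectral gap.

*Absolute values.* The function $|x|$ determines, for example, free-fermion ground-state energies. Equation (2) gives $\epsilon^{-3}$ queries at depth $\Theta(1/\epsilon)$ and $\epsilon^{-2}$ without a depth limit. Our cost is nearly linear in $1/\epsilon$ in both cases, and the remaining double logarithms are necessary.

The lower bounds concern Problem 1 for these functions. More structured tasks can be cheaper. For instance, ground-state energy estimation with a guiding state has its own optimal algorithm [17], which we do not improve.

## IV. Final discussion

Two quantities from analysis determine the query cost of semi-quantum matrix processing. The polynomial approximation error says how deep the circuits must be, and the operator modulus of continuity says how many queries they must make in total. One algorithm attains both limits up to constants.

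Our results concern queries and assume exact oracle-independent gates. We have not optimized the constants, and the circuits are more involved than those of Ref. [1]. Two questions remain open. One is whether the optimal query count can always be reached with polylogarithmically many gates per query. The other is to find the analogue of Theorem 6 for an arbitrary promise on the spectrum.

## Appendix A: Proof of Lemma 2

*Part 1.* Split $e^{iB}$ into $\lceil t\rceil$ equal factors and use the triangle inequality.

*Part 2.* The first bound follows from $\mathcal T_j[U]=(U^j+U^{-j})/2$ and $\|(e^{iB}U)^{\pm j}-U^{\pm j}\|\le j\|B\|$.

For the other two, take $\|B\|\le1$ and unit vectors $\phi,\psi$, and set $\varphi(t)=\langle\phi|g[e^{itB}U]|\psi\rangle$. It suffices to bound the supremum $\|\varphi'\|$ over the real line. The function $\varphi$ is a finite sum of exponentials with frequencies in $[-d,d]$. Bernstein's inequality therefore gives $\|\varphi'\|\le d\|g\|$ and $\|\varphi''\|\le d\|\varphi'\|$. Taylor's formula with step $1/d$ then gives

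$$\|\varphi'\|\le d\,\omega_g(1/d)+\frac{\|\varphi''\|}{2d}\le d\,\omega_g(1/d)+\tfrac12\|\varphi'\| .$$

*Part 3.* The Fejér–Korovkin kernel $J$ is an even probability density on $[-\pi,\pi]$. It is a trigonometric polynomial of degree $d$ with $\int J(t)\cos t\,dt=\cos\frac{\pi}{d+2}$. From $|t|\le\pi|\sin(t/2)|$ and Cauchy–Schwarz,

$$\int|t|J(t)\,dt\le\pi\sin\frac\pi{2d+4}\le\frac5d .$$

The formula $g[U]=\int f[e^{it}U]J(t)\,dt$ defines a polynomial $g$ of degree at most $d$. Averaging increases neither $\|f\|$ nor $\omega_f$. By part 1,

$$\|f-g\|\le\omega_f(1/d)\int(1+d|t|)J(t)\,dt\le6\,\omega_f(1/d).\qquad∎$$

## Appendix B: Proof of Lemma 3

We first treat a scalar oracle $u$ with $|u|=1$. Inner products are antilinear in the first argument.

*Step 1: factorization.* On the unit circle define

$$K(v,u)=i\,\frac{h[u]-h[v]}{1-\bar vu},$$

extended by continuity to $u=v$. This kernel satisfies $K(v,u)=\overline{K(u,v)}$. As a function of $u$ it lies in the space $\mathcal P$ of Laurent polynomials with exponents in $[-d,d-1]$.

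Take $U=\mathrm{diag}(u_1,\dots,u_n)$ and a Hermitian $B$. The derivative of $h[e^{itB}U]$ at $t=0$ has entries $-B_{jl}K(u_l,u_j)$, as one checks on powers of $U$. Its norm is at most $\tau\|B\|$. The same bound holds for non-Hermitian $B$, by passing to $U\oplus U$ and the Hermitian dilation of $B$.

Thus entrywise multiplication by $K$ has norm at most $\tau$ on every finite set of points. The Grothendieck–Haagerup theorem [19] states that any such kernel factors through a Hilbert space:

$$K(v,u)=\langle\alpha(v),\beta(u)\rangle,\qquad\|\alpha(v)\|^2,\ \|\beta(u)\|^2\le\tau .$$

Project the vectors $\beta(u)$ onto the closed span of the $\alpha(v)$. Then project the $\alpha(v)$ onto the closed span $\mathcal S$ of the new $\beta(u)$. The factorization and the norm bounds survive, and both families now have dense span in $\mathcal S$.

The map $w\mapsto\langle w,\beta(\cdot)\rangle$ is injective on $\mathcal S$. It sends every $\alpha(v)$ into $\mathcal P$, and hence all of $\mathcal S$ into $\mathcal P$. So $\dim\mathcal S\le2d$, and the coordinates of $\beta$ lie in $\mathcal P$. The same holds for $\alpha$, because $\langle\beta(v),\alpha(u)\rangle=K(v,u)$.

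Set $p_\pm=(\alpha\pm\beta)/\sqrt{2\tau}$. Then $\|p_+\|^2+\|p_-\|^2\le2$ and

$$\langle p_+(v),p_+(u)\rangle-\langle p_-(v),p_-(u)\rangle=2K(v,u)/\tau . \tag{B1}$$

*Step 2: one transduction.* Let $\xi_\pm(u)=1\pm ih[u]$. Then

$$\overline{\xi_+(v)}\,\xi_+(u)-\overline{\xi_-(v)}\,\xi_-(u)=2(1-\bar vu)K(v,u).$$

Together with Eq. (B1), this shows that the two families

$$\big(\xi_-/\sqrt\tau,\ p_+,\ up_-\big)\qquad\text{and}\qquad\big(\xi_+/\sqrt\tau,\ up_+,\ p_-\big),$$

indexed by $u$, have the same Gram kernel. Some unitary on $\mathbb C\oplus\mathcal S\oplus\mathcal S$, independent of $u$, therefore maps the first to the second.

Apply this unitary, then multiply the second block by $\bar u$ and the third by $u$. This costs two queries. It turns $\xi_-$ into $\xi_+$ and restores $(p_+,up_-)$.

*Step 3: the circuit $T$.* Take the register $r$ to be $\mathbb C^\tau\oplus\mathcal S\oplus\mathcal S\oplus\mathbb C$, and let $|0\rangle_r$ be the uniform superposition in $\mathbb C^\tau$. The function $3-h^2-\|p_+\|^2-\|p_-\|^2$ is a nonnegative trigonometric polynomial of degree at most $2d$. By the Fejér–Riesz theorem it equals $|p_0(u)|^2$ for some $p_0$ with exponents in $[-d,d]$.

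Put $c=(0,p_+,up_-,p_0)$. As in Ref. [13], let $T$ apply Step 2 to each coordinate of $\mathbb C^\tau$ in turn, reusing the catalyst. With $2\tau$ queries we get

$$T\big(\xi_-|0\rangle_r+c\big)=\xi_+|0\rangle_r+c,\qquad\big\|\xi_-|0\rangle_r+c\big\|=2 .$$

*Step 4: the circuit $\Gamma$.* We use the usual degree reduction of QSP [20]. Let $w(u)=\sum_{j=a}^bw_ju^j$ be a unit vector for all $|u|=1$, with $a<b$. Then $\langle w_a,w_b\rangle=0$. If $\Pi$ projects onto the span of $w_b$, the vector $(\bar u\Pi+1-\Pi)w$ has exponents in $[a,b-1]$. In the same way, one query to $u$ raises $a$ by one.

Starting from exponents in $[-d,d]$, we reach a constant vector after $d$ steps of each kind. Reversing these steps prepares $w$ with $2d$ queries. We apply this to $w=(\xi_-|0\rangle_r+c)/2$.

*Step 5: matrices.* Use the construction for $h$ on the eigenspace $X=1$ and the one for $-h$ on $X=-1$. Both use the same sequence of forward and inverse queries, so they can share them. Equation (5) follows by decomposing $x$ in a joint eigenbasis of $X$ and $U$. ∎

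## Appendix C: Proofs of Lemma 4 and Theorem 5

*Proof of Lemma 4.* For $P=1$, preparing $\Phi$ takes one use of $\Gamma$. For $P=2$, Fejér–Riesz provides $q$ with exponents in $[-d,d]$. Step 4 of App. B applies the unit vector polynomial $(1,h,q)/\sqrt2$ to $\psi$ with $2d$ queries. We then apply $\hat O$ to the second component and $\Gamma$ to the first two.

Put $e=\zeta-y$ and $\lambda=e/(1+iy)$, so that $(1+i\zeta)/(1+iy)=1+i\lambda$. For both problems $\langle\chi,(1\pm iH)x\rangle=1\pm i\zeta$, and

$$R_y(1+iH)x=(1-iH)x+2i\lambda\chi . \tag{C1}$$

For $P=1$ this is immediate. For $P=2$ it follows from $-i\hat O(\hat O+i)=\hat O-i$ and

$$(1\pm iH)x=|0\rangle\big(1\pm i\,h[U]\hat Oh[U]\big)\psi+|1\rangle(\hat O\pm i)\,h[U]\psi .$$

By Eqs. (5) and (C1), the vector $\Delta=(W_y-1)\Phi$ equals $i\lambda|0\rangle_r\chi/\sqrt P$. Hence

$$\|\Delta\|^2\le\frac{e^2}P,\qquad\langle\Phi,\Delta\rangle=\frac{i\lambda(1+i\zeta)}{2P}=\frac{ie(1+i\lambda)}{2P}. \tag{C2}$$

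For $|w|=1$ we have

$$|w^m-1-m(w-1)|=\Big|(w-1)\sum_{j<m}(w^j-1)\Big|\le\binom m2|w-1|^2 .$$

Integrating against the spectral measure of $W_y$ in the state $\Phi$ gives

$$\big|\langle\Phi|W_y^m|\Phi\rangle-1-m\langle\Phi,\Delta\rangle\big|\le\binom m2\|\Delta\|^2 .$$

By Eq. (C2), the left side of Eq. (6) is at most $(m-1)e^2+|e\lambda|\le me^2$. If $m=1$ and $y=0$, then $\lambda$ is real and $\mathrm{Im}\langle\Phi,\Delta\rangle=e/2P$ exactly. ∎

*Proof of Theorem 5.* By Lemma 2, each $h_n$ satisfies the hypotheses of Lemma 3 with the same $\tau$, and $\|h_n-h\|\le2^{-n}/8$. Its target value $\zeta_n$ therefore obeys $|\zeta_n-\zeta|\le2^{-n}/4$.

By Hoeffding's inequality, the update at stage $n$ is within $2^{-n}/4$ of its mean except with probability $\delta_n$. These probabilities sum to at most $\delta/2$. Assume that no stage fails. We show by induction that $|y-\zeta|\le2^{-n}$ after stage $n$.

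Let $e=\zeta_n-y$ at the start of the stage. For $n=5$, the mean update is exactly $e$. For $n>5$, the induction hypothesis gives $|e|\le\frac94 2^{-n}$, so the mean update differs from $e$ by at most

$$m_ne^2\le\frac{81}{512}\,2^{-n}<\frac{2^{-n}}4 .$$

The three errors add up to at most $\frac342^{-n}$, which completes the induction. The final error is at most $\epsilon/2$. For $P=1$ we run the procedure twice, once each for the real and imaginary parts.

Let $d_n=\min\{d,48\tau2^n\}$. A run at stage $n$ makes at most $4d_n+2\tau m_n\le k$ queries. Since $\tau\le d\le k/8$, we have $\tau\bar m\ge k/8\ge d$. It follows that $d_n=O(\tau m_n)$ for either value of $m_n$. A run thus makes $O(\tau m_n)$ queries and $O(m_n)$ calls to the other unitaries. Finally,

$$\sum_nS_nm_n=O\Big(\sum_{n\le N}\Big(2^n+\frac{4^n}{\bar m}\Big)\Big(N-n+\log\frac1\delta\Big)\Big)=O\Big(\Big(2^N+\frac{\tau4^N}k\Big)\log\frac1\delta\Big).$$

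Substituting $2^N=O(M^P/\epsilon)$ and $L/M\le\tau\le2L/M$ gives both counts. ∎

## Appendix D: Proof of Theorem 6

### 1. Upper bound

Let $d=\lfloor k/8\rfloor$ and let $g$ be a best approximation to $f$ of degree at most $d$. Then $\|g\|\le M:=2$, and replacing $f$ by $g$ changes $z^{(P)}$ by at most $3E_d(f)$. Lemma 2 gives

$$L(g)\le2d\big[\omega_f(1/d)+2E_d(f)\big]\le26\,d\,\omega_f(1/d).$$

Also, $\frac12\le\omega_f(\pi)\le4d\,\omega_f(1/d)$. Hence $L=\min\{26\,d\,\omega_f(1/d),\,2d\}$ satisfies $L\ge L(g)$ and $M\le L\le dM$.

Take $\epsilon=C'L/\sqrt{kQ}$ with $C'$ a large constant. Since $k\le Q$, Theorem 5 uses at most $Q$ queries. (If $\epsilon>M^P$, output zero instead.) Lemma 2(1) gives $L/\sqrt{kQ}\le52\,\omega_f(1/\sqrt{kQ})$, which proves the upper bound.

### 2. Reductions for the lower bounds

Every unitary $V$ yields a valid input. Let $\Pi_\pm$ be the eigenprojectors of the Pauli matrix $Y$ and put

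$$U_A=\Pi_+\otimes V^\dagger+\Pi_-\otimes V .$$

This is a qubitized block-encoding of $A=(V+V^\dagger)/2$, and $f(A)=f[V]$.

It suffices to prove the lower bounds for $\mathrm{Re}\,z^{(1)}$ with known states. To pass to Problem 2, add an eigenvector $|*\rangle$ of $A$ at a point where $f=\pm1$. Take the state $(|\psi\rangle+|*\rangle)/\sqrt2$ and $O=|\phi\rangle\langle*|+|*\rangle\langle\phi|$. Then $z^{(2)}=\pm\mathrm{Re}\,z^{(1)}$.

Given an algorithm with at most $Q$ expected queries, abort it before it exceeds $Q'=15Q$. By Markov's inequality it still succeeds with probability at least $3/5$.

### 3. The modulus of continuity

This part is the two-oracle bound of Ref. [6], with a short proof to fix the constant. Let $s=1/(20\sqrt{kQ})$ and $V'=e^{iB}V$ with $\|B\|\le s$. Choose $\phi,\psi$ so that

$$\langle\phi|\big(f[V']-f[V]\big)|\psi\rangle=\|f[V']-f[V]\| .$$

A run with $j\le k$ queries produces states at distance at most $js$ on the two inputs. Its two outcome distributions therefore have overlap $\sum_o\sqrt{p_op'_o}\ge1-kjs^2/2$.

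By induction over the tree of runs, the distributions of full transcripts have overlap at least $1-kQ's^2/2>0.98$. Their total variation distance is then less than $\sqrt{1-0.98^2}<1/5$. The algorithm cannot distinguish the inputs with probability $3/5$, so $2\epsilon\ge\|f[V']-f[V]\|$.

Taking the supremum and using Lemma 2(1) gives $\epsilon\ge\omega_f(1/\sqrt{kQ})/40$.

### 4. The depth threshold

Assume $E_{2k}(f)>0$. By the dual form of Chebyshev's alternation theorem [18], there are finitely supported probability measures $\mu_0,\mu_1$ on $[-1,1]$ with equal moments up to order $2k$ and

$$\int f\,d\mu_0-\int f\,d\mu_1=2E_{2k}(f).$$

For large $n$, fix a unit vector $\psi\in\mathbb C^{n+1}$ and take $\phi=\psi$. Choose unitaries $V_0,V_1$ with the same eigenvalues and multiplicities, such that the spectral measure of $V_b$ in the state $\psi$ splits each weight $\mu_b(x)$ equally between $e^{\pm i\arccos x}$. Then $\mathrm{Tr}\,V_b^j$ and $\langle\psi|V_b^j|\psi\rangle=\int\mathcal T_{|j|}\,d\mu_b$ do not depend on $b$ for $|j|\le2k$.

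The input is $V=\Xi V_b\Xi^\dagger$, where $\Xi$ fixes $\psi$ and is Haar random on its orthogonal complement. The target value is $\int f\,d\mu_b$ for every $\Xi$. An algorithm with $\epsilon<E_{2k}(f)$ would therefore identify $b$ with probability at least $3/5$. We rule this out in two steps.

*A fresh $\Xi$ in each run hides $b$ completely.* An outcome probability of one run is a polynomial of degree at most $2k$ in the entries of $V$ and $V^\dagger$. By the Haar integration formula [21], its average over $\Xi$ is a linear combination of complete contractions of the indices in $\psi^\perp$, with coefficients independent of $b$.

Each contraction expands into products of traces of words in $V_b$, $V_b^\dagger$ and $|\psi\rangle\langle\psi|$, with at most $2k$ letters $V_b^{\pm1}$. Such a trace is either $\mathrm{Tr}\,V_b^j$ or a product of numbers $\langle\psi|V_b^j|\psi\rangle$, with $|j|\le2k$. So the averaged outcome distribution of every run is independent of $b$. If $\Xi$ is redrawn for each run, the whole transcript is independent of $b$.

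*Reusing $\Xi$ changes little.* At most $Q'$ runs make a query, and the others amount to classical randomness. Consider the hybrid in which the first $i$ querying runs share $\Xi$ and later runs use fresh copies.

Let $\sigma$ be the transcript before querying run $i$, and let $p(\sigma|\Xi)$ be its probability. Let $a_\sigma(\Xi)$ be the probability of answering $b=1$ after $\sigma$, when run $i$ uses $\Xi$ and later runs use fresh copies. The probabilities of answering $b=1$ in hybrids $i$ and $i-1$ differ by

$$\sum_\sigma\mathbb E_\Xi\Big[p(\sigma|\Xi)\big(a_\sigma(\Xi)-\mathbb E\,a_\sigma\big)\Big]. \tag{D1}$$

The function $a_\sigma$ is $4k$-Lipschitz in the operator norm, and hence in the Frobenius norm. Concentration on the unitary group [22] gives, for a universal $c>0$,

$$\Pr\big[\,|a_\sigma-\mathbb E\,a_\sigma|>t\,\big]\le2e^{-cnt^2/k^2}.$$

Next, $p(\sigma|\Xi)$ is a sum of squared moduli of polynomials of degree at most $2Q'$ in the entries of $\Xi$ and $\bar\Xi$. These polynomials form a translation-invariant space of dimension $\mathcal N\le(2n^2+1)^{2Q'}$. For an orthonormal basis $\{e_l\}$ of this space, invariance makes $\sum_l|e_l(\Xi)|^2$ constant, so it equals $\mathcal N$. Cauchy–Schwarz then gives

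$$p(\sigma|\Xi)\le\mathcal N\,\mathbb E\,p(\sigma|\cdot).$$

The modulus of Eq. (D1) is therefore at most $t+2\mathcal Ne^{-cnt^2/k^2}$. Take $t=n^{-1/4}$ and sum over the at most $Q'$ hybrids. The total tends to zero as $n\to\infty$, uniformly over algorithms. Hence $b$ cannot be identified with probability $3/5$ in large dimension, and $\epsilon\ge E_{2k}(f)$. ∎

## Appendix E: Error robustness analysis

*Proof of Theorem 7.* Global depolarization commutes with unitary channels, and the Hadamard-test observable is traceless. The noise therefore multiplies the mean update $\mu$ of a stage by some $\rho\in[1-pk,1]$. In the notation of App. C,

$$|\rho\mu-e|\le|\mu-e|+|e|/128 .$$

The last term is at most $2^{-n}/4$, because $|e|\le1$ for $n=5$ and $|e|\le\frac942^{-n}$ afterwards. The induction in App. C leaves this much slack, which proves the first statement.

Lemmas 3 and 4 hold for every unitary oracle. With $U'=e^{iB}U_A$, the algorithm thus estimates the same expression with $g[U']$ in place of $g[U_A]$. Both operators have norm at most $M$, and they differ by at most $L\|B\|$. This proves the second statement. ∎

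## Appendix F: Specific function approximation results

For the upper bounds in Table I, we exhibit an $\epsilon/2$-approximation and apply Theorem 5 with precision $\epsilon/2$.

For the first four lower bounds, we exhibit two inputs at distance $O(\epsilon/L)$ whose values differ by more than $2\epsilon$. Appendix D.3 then gives $kQ=\Omega(L^2/\epsilon^2)$. Since $k\le Q$, it also gives $Q=\Omega(L/\epsilon)$.

### 1. Monomial and exponential

We have $x^t=\mathbb E\,\mathcal T_{|Z|}(x)$, where $Z$ is a sum of $t$ independent random signs. Similarly, $e^{-\beta(1+x)}=\mathbb E\,\mathcal T_{|Z|}(-x)$ when the number of signs is Poisson with mean $\beta$.

By Chernoff bounds, truncation at degree $O(\sqrt{t\ell})$ or $O(\sqrt{\beta\ell})$ gives error $\epsilon/2$. We may take $M=1$. Since $\sum_j j|a_j|\le(\mathbb EZ^2)^{1/2}$, we may take $L=\sqrt t$ or $L=\sqrt\beta$.

In both cases $f(\cos\theta)$ changes by a constant over an interval of length $1/L$. Subdividing that interval gives the required pair of scalar inputs.

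### 2. Sign and inverse

Write $x=\sin\theta$. This shift of angle does not change the moduli of Fourier coefficients. Choose a smooth odd function $v$ of $\sin\theta$ with $|v|\le1$ that equals $\mathrm{sgn}\sin\theta$ at distance at least $1/2\kappa$ from $\pi\mathbb Z$. We can arrange that its $r$-th derivative in $\theta$ is $O(\kappa^r)$ for $r\le3$.

Convolve $v$ with the probability density proportional to

$$\Big[\frac{\sin(n\theta/2)}{n\sin(\theta/2)}\Big]^{2b},\qquad n=\lceil20\kappa\rceil .$$

The bracket has modulus at most $\pi/(n|\theta|)$ on $[-\pi,\pi]$, and it is at least $2/\pi$ for $|\theta|\le\pi/n$. The mass outside $|\theta|\le1/2\kappa$ is therefore $O(4^{-b})$, which is below $\epsilon/8$ for some $b=O(\ell)$.

The result $G_{\rm s}$ is an odd polynomial in $x$ of degree $O(\kappa\ell)$. It is within $\epsilon/4$ of $\mathrm{sgn}\,x$ for $|x|\ge1/\kappa$. Consequently $G_{\rm inv}=G_{\rm s}^2/(\kappa x)$ is a polynomial within $\epsilon/2$ of $1/(\kappa x)$ there.

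For $r\le2$ and $|\theta|\le\pi/2$,

$$|G_{\rm inv}^{(r)}(\theta)|=O\big(\kappa^r/(1+\kappa|\theta|)\big).$$

For $|\theta|\ge1/\kappa$ this is Leibniz's rule. For smaller $|\theta|$, use $w(\theta)/\theta=\int_0^1w'(t\theta)\,dt$ with $w=G_{\rm s}^2$.

Both polynomials are thus bounded by a constant and satisfy $\|G^{(r)}\|_2^2=O(\kappa^{2r-1})$ for $r=1,2$. For $G_{\rm s}$, this holds because it holds for $v$ and convolution contracts the $L^2$ norm. By Cauchy–Schwarz and Parseval,

$$\sum_jj|a_j|\le\Big[\sum_jj^2\Big(1+\frac{j^2}{\kappa^2}\Big)a_j^2\Big]^{1/2}\Big[\sum_j\frac1{1+j^2/\kappa^2}\Big]^{1/2}=O(\kappa).$$

So we may take $M=\Theta(1)$ and $L=\Theta(\kappa)$.

For the lower bound take $V=Z/\kappa+i\sqrt{1-\kappa^{-2}}$, where $Z$ is now the Pauli matrix. Both functions give $f(A)=Z$. Conjugating $V$ by a rotation through a suitable angle $\Theta(\epsilon)$ preserves its spectrum. It moves $V$ by $O(\epsilon/\kappa)$ and $f(A)$ by more than $2\epsilon$.

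### 3. Absolute value

Aleksandrov and Peller [11] proved the following sharp estimate. Over self-adjoint $A,A'$ with norms bounded by a fixed constant and $\|A-A'\|\le s$, the supremum of $\big\||A|-|A'|\big\|$ is $\Theta(s\log\log(1/s))$ as $s\to0$. Finite matrices give the same supremum, by compression and strong convergence.

This carries over to $\omega_f$ for $f(x)=|x|$. For the upper bound, $U\mapsto(U+U^\dagger)/2$ is a contraction. For the lower bound, the unitary $A+i\sqrt{1-A^2}$ is a Lipschitz function of $A$ on $\|A\|\le1/2$, by its power series. Hence

$$\omega_f(s)=\Theta\big(s\log\log(1/s)\big).$$

The nonzero Chebyshev coefficients of $|x|$ have size $\Theta(j^{-2})$. Degree $d=O(1/\epsilon)$ therefore suffices, and Eq. (1) evaluates to $\ell/\epsilon^2$. Appendix D.1 gives $L=O(\log\log d)=O(\log\ell)$, so Theorem 5 yields the last row of Table I. Conversely, Theorem 6 forces $\sqrt{kQ}=\Omega\big((\log\ell)/\epsilon\big)$, which matches both entries.

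## Appendix G: An explicit walk from the Chebyshev coefficients

For Problem 1 with $M=\|\mathbf a\|_1$ and $\tau=\lceil\mathbb E[j]\rceil$, the factorization of App. B can be avoided. Let $D=|0\rangle\langle0|\otimes U_A^\dagger+|1\rangle\langle1|\otimes U_A$ and $s_j=\mathrm{sgn}\,a_j$, keeping only the nonzero coefficients. Replace $H$ and $\chi$ by

$$H'=\sum_j|j\rangle\langle j|\otimes s_jXD^j,\qquad\chi'=\sum_j\sqrt{|a_j|/M}\,|j\rangle\chi .$$

Then $H'$ is a Hermitian unitary, so $iH'(1-iH')=1+iH'$. Moreover, $\langle\chi'|H'|\chi'\rangle=\zeta$.

Let the register $r$ consist of $\tau$ slots, positions $t=1,\dots,d$, and one idle state. As before, $|0\rangle_r$ is the uniform superposition of the slots. In branch $j$, the catalyst holds $D^t(1-iH')\chi'/\sqrt\tau$ at each position $t\le j$. Its total squared norm is $2\mathbb E[j]/\tau\le2$, and an idle component of known size brings this up to 2.

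One step of $T$ performs the cyclic shift

$$\text{slot}\to1\to\cdots\to j\to\text{slot}.$$

It applies $D$ on each of the first $j$ moves and $is_jX$ on the last. This takes two queries, preserves the catalyst, and multiplies the content of the slot by $iH'$. Performing one step for each slot gives Eq. (5) for $x=\chi'$, which is all that Lemma 4 uses.

To prepare $\Phi$, load the known amplitudes of $(j,t)$, then apply $(1-iH')/\sqrt2$ and $D^t$. The first operator is a one-qubit rotation conjugated by a controlled $U_A^j$. The preparation therefore takes at most $4d$ queries.

At stage $n$, replace the terms with $j>48\tau2^n$ by two constant terms of opposite signs and the same total weight. By Markov's inequality this changes $\zeta$ by less than $2^{-n}/4$. The proof of Theorem 5 then applies unchanged.

Each shift uses $\mathrm{polylog}\,d$ gates. Loading the amplitudes uses $d\,\mathrm{polylog}\,d$ gates and is needed $O(1)$ times per $2\tau$ queries. This gives the gate count stated in Sec. III B.
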